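\documentclass{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Global Convergence and Input-to-State Stability of\\ Policy Gradient Flows for Nonlinear Optimal Control}
\author{Claude}
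\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Policy gradient flows for the linear quadratic regulator converge globally and tolerate small errors. This paper proves global convergence and robustness for deterministic nonlinear control-affine systems with an undiscounted cost. Classical policy iteration can remain suboptimal forever on such systems. We show that an arbitrarily small penalty on the spatial gradient of the policy, together with a truncation of the cost, removes the obstruction. From every initial policy, stabilizing or not, the resulting flow approaches the globally optimal cost, up to an error that vanishes with the penalty and the disturbances. No convexity in the state, process noise, or differentiability of the value function is assumed. If the linearization is stabilizable and the state cost is nondegenerate, the flow is input-to-state stable (ISS) about the possibly discontinuous optimal feedback, and it converges exponentially when the penalty decays exponentially. A finite-dimensional version uses one closed-loop trajectory per step and no model of the drift.
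\end{abstract}

\section{Introduction}

Policy optimization improves a feedback law by measuring its cost and moving it in a direction of descent. The measurements come from simulations or experiments and are never exact. One therefore wants to know whether the method finds the optimal controller, and how errors affect the outcome. For the linear quadratic regulator (LQR), both questions have good answers. Gradient methods converge globally \cite{Fazel,Mohammadi}. Cui, Jiang and Sontag \cite{CJS} proved that the standard, natural and Newton gradient flows are small-disturbance input-to-state stable (ISS); see \cite{Sontag89,Sontag25} for background. More recent work changes the parametrization \cite{OSS} or the information structure \cite{ZhengTang}, while the plant remains linear.

The LQR serves as a benchmark for the nonlinear problem
\begin{equation}\label{eq:problem}
\dot x=f(x)+g(x)u,\qquad V^*(x(0))=\inf_u\int_0^\infty \ell(x,u)\,\de t,\qquad \ell(x,u)=q(x)+|u|^2,
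\end{equation}
where $x\in\R^n$ and $u\in\R^m$. A control weight $R\succ0$ can be absorbed into $g$. If $U_k$ denotes the cost of the feedback $u=k(x)$, the Newton flow of \cite{CJS} becomes
\begin{equation}\label{eq:newton}
\partial_s k=-k-\tfrac12 g^T\nabla U_k .
\end{equation}
An Euler step of length one is the policy iteration of Saridis and Lee \cite{SaridisLee}, which underlies much of adaptive dynamic programming.

Three difficulties arise in the nonlinear case. The initial policy must be stabilizing, and such a policy may be unknown or may not exist. The update differentiates $U_k$, so a uniformly small evaluation error can change it arbitrarily. Most seriously, the method has traps. Take $\dot x=u$ in the plane, with $q(x)=|x|^2$ on the half-plane $x_2>-1$ and $q$ much smaller below it. On that half-plane the policy $k(x)=-x$ is never updated, although leaving the half-plane can be far cheaper (Proposition~\ref{prop:trap}).

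Our main result is that all three difficulties are overcome by the flow
\begin{equation}\label{eq:pde}
\partial_s k=-k-\tfrac12 g^T\nabla (V_k+\xi)+\nu\Delta k+W .
\end{equation}
Here $V_k$ is a truncated cost of the actual closed loop, $\xi$ is the error in evaluating it, and $W$ is the error in the update. The term $\nu\Delta k$ comes from the penalty $\frac\nu2\int|\nabla k|^2$, and it vanishes on linear policies. It acts on the policy and leaves the plant unchanged. We prove that the transient decays at a rate independent of $\nu$, and that the remaining error tends to zero with $\nu$, $\norm{W}_\infty$ and $\norm{\xi}_\infty/\sqrt\nu$. No derivative of $\xi$ enters the bound. On a finite-dimensional policy space, \eqref{eq:pde} is the off-policy deterministic policy gradient of \cite{Silver} with a smoothness penalty. Penalties of this kind are used in practice \cite{CAPS}.

The closest earlier results are the following. Classical analyses of nonlinear policy iteration start from a stabilizing policy and assume a continuously differentiable solution of the Hamilton--Jacobi--Bellman equation \cite{SaridisLee,Beard,JiangJiang}. Value iteration \cite{BianJiang} dispenses with the initial stabilizer, but evolves a value function in place of a policy. Tang, Tran and Zhang \cite{TTZ} obtain convergence of policy iteration for deterministic problems by adding numerical viscosity to the evaluation equation, so that policies are evaluated on a modified system. The global results for continuous-time policy gradient flows in \cite{ZhouLu,SSZ} use nondegenerate diffusion. The linear rate in \cite{RSZ} needs conditions such as a short horizon or a sufficiently convex control cost. For deterministic policy gradient, \cite{Xiong} proves convergence to stationarity. We know of no earlier global optimality or ISS theorem for a policy gradient method on the general problem \eqref{eq:problem}.

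Our proof uses the performance difference identity \cite{KakadeLangford}, and measures the distance to a competitor under the competitor's own occupation measure. This device appears in \cite{EKM,AKLM} and, for the LQR, in the natural gradient analysis of \cite{CJS}. In our setting the optimal feedback can be discontinuous and the policy gradient is only a distribution. We therefore compare the policy with constants, in the spirit of Kruzhkov's entropies \cite{Kruzhkov}, and integrate the resulting inequalities along smooth bundles of open-loop trajectories.

The contributions are as follows. First, we prove global convergence in cost and a robustness estimate for general control-affine systems (Theorem~\ref{thm:main}). Second, for systems with a stabilizable linearization we prove ISS about the optimal feedback and global exponential convergence (Theorem~\ref{thm:iss} and Corollary~\ref{cor:exp}). Finally, we prove global near-optimality of a sampled, finite-dimensional algorithm (Theorem~\ref{thm:sgd}). Section 2 contains preliminaries, Section 3 defines the flow, Sections 4 and 5 prove these results, and Section 6 states their limitations.

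\section{Notations and Preliminaries}

Throughout, $|\cdot|$ is the Euclidean norm. We fix a cost level $M>0$, which may be arbitrarily large, and put
\[
\Omega=\{x: V^*(x)<M\},\qquad v^*=\min\{V^*,M\}.
\]

\begin{assumption}\label{as:main}
The functions $f,g,q$ are smooth, $q(x)>0$ for $x\ne0$, $V^*$ vanishes at the origin and is continuous there, and $\Omega$ is bounded.
\end{assumption}

This assumption is in force everywhere below. It allows systems that no continuous feedback stabilizes, such as the nonholonomic integrator with $q=|x|^2$. We also fix a continuous \emph{terminal cost} $\psi$ with
\[
\psi(0)=0,\qquad v^*\le\psi\le M .
\]
Such a function exists because $V^*$ is continuous at the origin. A \emph{path} is a solution of the system in \eqref{eq:problem} on an interval $[0,t]$, $t\geq0$, with $u\in L^2$. Its \emph{stopped cost} is $S=\int_0^t\ell+\psi(x(t))$.

\begin{lemma}\label{lm:paths}
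\textup{(i)} A path with $S<M$ lies in $\Omega$, and $v^*(x)$ is the infimum of $S$ over the paths that start at $x$.

\textup{(ii)} For every $\eps\in(0,\frac12]$ there is $T_\eps\ge1$ such that each path with $S<M$ has an initial segment of duration at most $T_\eps$ and stopped cost at most $S+\eps$. If $\psi\le aq$ on $\Omega$ for a constant $a$, one can take $T_\eps=O(\log(1/\eps))$.
\end{lemma}

\begin{proof}
(i) Concatenation of controls gives $v^*(x(t'))\le\int_{t'}^t\ell+v^*(x(t))\le S$ for $0\le t'\le t$. This proves the first claim and one inequality in the second. Conversely, the path of duration zero has $S\le M$. A trajectory with infinite-horizon cost below $M$ stays in $\Omega$ and has $\int q<\infty$, so $\liminf_{t\to\infty}\psi(x(t))=0$. This proves the other inequality.

(ii) On the compact set $\overline\Omega\cap\{\psi\ge\eps\}$ we have $q\ge c>0$. If the path lasts longer than $M/c$, it meets $\{\psi<\eps\}$ before that time, and we stop it there.

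Now suppose $\psi\le aq$. Replace the path by its initial segment of least stopped cost. The remaining cost $Y(t')=\int_{t'}^t\ell+\psi(x(t))$ then satisfies $Y(t')\le\psi(x(t'))\le -a\dot Y(t')$, so $Y(t')\le Me^{-t'/a}$. If $t>T+1$, then $q\le Me^{-T/a}$ at some time in $[T,T+1]$. Stopping there adds at most $aMe^{-T/a}$ to the cost.
\end{proof}

Let $\D$ be a closed cube whose interior contains $\overline\Omega$. We multiply $f$ and $g$ by a smooth cutoff that equals one near $\overline\Omega$ and vanishes near $\partial\D$. This does not change the paths with $S<M$: such a path ends in $\Omega$, and Lemma~\ref{lm:paths}(i), applied to its final segments, keeps it in $\Omega$. From now on every trajectory starting in $\D$ remains there. The set $\Omega$ is open, since $v^*$ is an infimum of continuous functions.

Spatial integrals are over $\D$. We write $\ip\cdot\cdot$ and $\norm\cdot$ for the inner product and norm of $L^2(\D)$, and $\norm\cdot_\infty$ for the supremum norm. The letter $C$ denotes constants that depend only on $f,g,q,\psi,M$ and $\D$.

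\begin{definition}
A policy is a map $k\in H^1(\D;\R^m)$ whose modulus of continuity is $O(r\log(1/r))$ as $r\to0$. Its closed-loop trajectories are unique by Osgood's criterion. Its truncated cost and its optimality gap are
\[
V_k(x(0))=\inf_{t\ge0}\Big\{\int_0^t\ell(x,k(x))\,\de t'+\psi(x(t))\Big\},\qquad
\J(k)=\int(V_k-v^*)\,\de x .
\]
\end{definition}

By Lemma~\ref{lm:paths}, $v^*\le V_k\le\psi\le M$. Hence $\J\ge0$, and $V_k=M$ outside $\Omega$. The states at which $V_k>v^*+\gamma$ have measure at most $\J(k)/\gamma$. If $\psi$ bounds the cost of a local stabilizer on $\{\psi<M\}$, as in model predictive control, then $V_k(x)<M$ has a direct meaning. One can steer $x$ to the origin by following $k$ and then switching to that stabilizer, at a cost exceeding $V_k(x)$ by as little as one likes.

Let $\ell_\Omega(x,u)=q(x)\mathbf 1_\Omega(x)+|u|^2$. The next lemma contains the remaining facts about $V_k$ that we need.

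\begin{lemma}\label{lm:value}
The value $V_k(x)$ is jointly continuous in $x$ and $k$, for the uniform topology on policies. For every policy $k$ and every nonnegative $\rho\in C^1(\D)$,
\begin{equation}\label{eq:bellman}
\int V_k\dv\big(\rho(f+gk)\big)\le\int\rho\,\ell_\Omega(x,k).
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness and the Arzel\`a--Ascoli theorem, trajectories depend continuously on $(x,k)$ over bounded time intervals. The minimum of the stopped cost over $t\le T_\eps$ is therefore continuous. By Lemma~\ref{lm:paths}(ii) it is within $\eps$ of $V_k$, uniformly in $(x,k)$. This proves continuity.

Let $k$ be smooth, with closed-loop flow $\Phi_t$. We claim that
\[
V_k(x)-V_k(\Phi_tx)\le\int_0^t\ell_\Omega\big(\Phi_{t'}x,k(\Phi_{t'}x)\big)\,\de t'.
\]
With $\ell$ in place of $\ell_\Omega$, this follows from the definition of $V_k$. If the trajectory meets $\D\setminus\Omega$, apply that version from its last point in $\D\setminus\Omega$, where $V_k=M\ge V_k(x)$. This proves the claim.

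Multiply the claim by $\rho/t$ and integrate. The left side becomes $\int V_k(\rho-\rho_t)/t$, where $\rho_t$ is the density $\rho$ transported by $\Phi_t$. Letting $t\to0$ gives \eqref{eq:bellman}. A general policy is a limit of smooth ones both uniformly and in $H^1$, and \eqref{eq:bellman} passes to the limit.
\end{proof}

\begin{definition}
A policy space of resolution $h$ is either $\cP=H^1(\D;\R^m)$, with $h=0$, or a finite-dimensional space $\cP$ of Lipschitz maps that contains the constants and whose $L^2$-orthogonal projection $\Pi$ satisfies
\begin{equation}\label{eq:resolution}
\norm{(\mathrm{Id}-\Pi)(\rho w)}_{H^1}\le h\norm\rho_{C^2}\norm w_{H^1},\qquad\forall \rho\in C^2(\D),\ w\in\cP .
\end{equation}
\end{definition}

Condition \eqref{eq:resolution} is a form of the superapproximation property of finite elements \cite{NitscheSchatz}.

\begin{lemma}\label{lm:spline}
The continuous piecewise multilinear maps on a uniform grid of mesh $h_0$ form a policy space of resolution $Ch_0$.
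\end{lemma}

\begin{proof}
Let $I$ be nodal interpolation and $z=\rho w-I(\rho w)$. On a cell, let $\rho_c,w_c$ be the values at the center. Then
\[
z=(\mathrm{Id}-I)[(\rho-\rho_c)(w-w_c)]+(\rho-I\rho)w_c .
\]
Taylor's formula and the equivalence of norms on multilinear maps give $\norm z+h_0\norm{\nabla z}\le Ch_0^2\norm\rho_{C^2}\norm w_{H^1}$. Now use $(\mathrm{Id}-\Pi)(\rho w)=z-\Pi z$ and the inverse estimate $\norm{\Pi z}_{H^1}\le Ch_0^{-1}\norm z$.
\end{proof}

For $0<r\le1$, an \emph{$r$-partition} is a family of at most $Cr^{-n}$ smooth functions $\varphi_i$ on $\D$ with $\sum_i\varphi_i^2=1$ and $\norm{\varphi_i}_{C^j}\le Cr^{-j}$ for $j\le2$. They are supported in cubes $\D_i\subset\D$ of diameter at most $r$ and of bounded overlap. Such families exist for every $r$.

\section{The Perturbed Policy Gradient Flow}

We first verify the example from the Introduction. Let $n=m=2$, $\dot x=u$, and $0<\lambda<1$. Let $q(x)=c(x_2)|x|^2$, where $c$ is smooth, $\lambda^2\le c\le1$, $c=1$ on $[-1,\infty)$, and $c=\lambda^2$ on $(-\infty,-2]$.

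\begin{proposition}\label{prop:trap}
For this system on $\R^2$, let $k_0(x)=-x$ and $k_{j+1}=k_j-\tau_j(k_j+\frac12\nabla U_{k_j})$, with arbitrary steps $\tau_j\in(0,1]$. Every $k_j$ is smooth and globally asymptotically stabilizing. On the strip $|x_2|<1$, however,
\[
U_{k_j}(x)=|x|^2\quad\text{for all }j,\qquad\text{while}\qquad V^*(x)\le\lambda|x|^2+C(1+|x|).
\]
\end{proposition}

\begin{proof}
The half-plane $H=\{x_2>-1\}$ is forward invariant for $\dot x=-x$. Suppose that $k_j$ is smooth, globally asymptotically stabilizing, and equal to $-x$ on $H$. Then $U_{k_j}=|x|^2$ on $H$, so $k_{j+1}=-x$ there. Every trajectory enters $H$, so $U_{k_j}$ and $k_{j+1}$ are smooth. Also $U_{k_j}\ge V^*\geq\lambda|x|^2$, because $\ell\ge2\lambda|x||u|$.

The convex function $u\mapsto\ell(x,u)+\nabla U_{k_j}\cdot u$ vanishes at $k_j(x)$ and is minimal at $-\frac12\nabla U_{k_j}$. It is thus nonpositive at $k_{j+1}(x)$. Hence $U_{k_j}$ is a proper strict Lyapunov function for $k_{j+1}$, which completes the induction.

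Traversing a curve with speed $\sqrt q$ costs $\int2\sqrt q\,|\de x|$. The bound on $V^*$ is obtained by moving vertically to the line $x_2=-2$, along that line to $(0,-2)$, and then to the origin.
\end{proof}

We now make \eqref{eq:pde} precise. Let $\cP$ have resolution $h$. Let $\nu:[0,\infty)\to(0,1]$ be continuously differentiable and nonincreasing. If $h>0$, we take $\nu$ constant with $\nu\ge h^2$. The disturbances $W(s,x)\in\R^m$ and $\xi(s,x)\in\R$ are measurable, and their size $d$ is defined by
\[
d^2=\operatorname*{ess\,sup}_{s\ge0}\Big(\norm{W(s)}_\infty^2+\frac{\norm{\xi(s)}_\infty^2}{\nu(s)}\Big)<\infty .
\]
The \emph{perturbed policy gradient flow} starts from any Lipschitz $k_0\in\cP$ and is given by $k(s)\in\cP$ and
\begin{equation}\label{eq:flow}
\ip{\dot k}{w}=\F(w):=-\ip kw+\frac12\int(V_k+\xi)\dv(gw)-\nu\ip{\nabla k}{\nabla w}+\ip Ww,\qquad\forall w\in\cP .
\end{equation}
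For finite-dimensional $\cP$, this is an ordinary differential equation. For $\cP=H^1$, it is \eqref{eq:pde} with Neumann boundary conditions. In that case a solution is a continuous function in $L^2_{\rm loc}([0,\infty);H^1)$ that satisfies \eqref{eq:flow} weakly and is a policy for every $s$. The drift $f$ enters only through the values of $V_k$.

The bias due to the penalty and to the policy space will be measured by
\[
\delta(s)=\nu(s)+\frac h{\sqrt{\nu(s)}},\qquad
\bar\delta(s)=e^{-s/2}\delta(0)+\frac12\int_0^se^{-(s-s')/2}\delta(s')\,\de s' .
\]
The function $\delta$ is nonincreasing, and $\delta\le\bar\delta\le2$. If $\nu$ is constant, then $\bar\delta=\delta$.

\begin{lemma}\label{lm:exist}
System \eqref{eq:flow} has a solution defined for all $s\ge0$.
\end{lemma}

\begin{proof}
In finite dimension, the right side is continuous in $k$ by Lemma~\ref{lm:value} and has linear growth. Carath\'eodory's theorem applies.

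For $\cP=H^1$, replace $V_{k(s)}$ by $V_{k(s-\tau)}$, where $k=k_0$ at negative times. On successive intervals of length $\tau$, one then solves a linear equation
\[
\partial_sk+k-\nu\Delta k=F_0+\dv F_1,
\]
with $F_0,F_1$ bounded independently of $\tau$. The Neumann heat kernel of a cube is obtained by reflecting the Gaussian kernel $\Gamma_t$, which satisfies
\[
\norm{\nabla\Gamma_t}_{L^1}\le Ct^{-1/2},\qquad
\norm{\nabla\Gamma_t(\cdot+z)-\nabla\Gamma_t}_{L^1}\le C\min\{t^{-1/2},|z|/t\}.
\]
On a bounded interval of $s$, $\nu$ is bounded below. Duhamel's formula then shows that the solutions are bounded and equicontinuous, with spatial modulus $O(r\log(1/r))$, uniformly in $\tau$. The usual energy estimate bounds them in $L^2(H^1)$. As $\tau\to0$, a subsequence converges locally uniformly and weakly in $L^2_{\rm loc}(H^1)$. By Lemma~\ref{lm:value}, the limit solves \eqref{eq:flow}.
\end{proof}

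We do not need uniqueness, since all estimates below hold for every solution.

\section{Global Convergence and Robustness}

The analysis starts with a dissipation inequality for the distance between the policy and a constant $u\in\R^m$. For a bounded function $v$, define
\[
\cH(\rho,u;v)=\int\rho\,\ell_\Omega(x,u)-\int v\dv\big(\rho(f+gu)\big).
\]
If $v$ is Lipschitz, this is the integral of $\ell_\Omega+\nabla v\cdot(f+gu)$ against $\rho$. We also write
\[
Z=1+d^2+\norm k^2+\nu\norm{\nabla k}^2 .
\]

\begin{lemma}\label{lm:diss}
For $\varphi\in C^2(\D)$ and $u\in\R^m$, every solution of \eqref{eq:flow} satisfies, for almost every $s$,
\begin{align}
\Big(\frac{\de}{\de s}+\frac12\Big)\int\varphi^2|k-u|^2&\le\cH(\varphi^2,u;V_k)+Cd^2\int\varphi^2+C\delta\norm\varphi_{C^2}^2(Z+|u|^2),\label{eq:diss}\\
\Big(\frac{\de}{\de s}+\frac12\Big)\norm k^2+\frac Z4&\le C(1+d^2).\label{eq:energy}
\end{align}
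\end{lemma}

\begin{proof}
Put $e=k-u$ and $\rho=\varphi^2$. We estimate the terms of $2\F(\rho e)$. Since $ge=(f+gk)-(f+gu)$ and $|k|^2-2k\cdot e=|u|^2-|e|^2$, inequality \eqref{eq:bellman} gives
\[
-2\ip k{\rho e}+\int V_k\dv(\rho ge)\le\cH(\rho,u;V_k)-\int\rho|e|^2 .
\]
Since $\nabla e=\nabla k$, $|W|\le d$ and $|\xi|\le d\sqrt\nu$, Young's inequality gives
\begin{align*}
-2\nu\ip{\nabla k}{\nabla(\rho e)}&\le-\nu\int\rho|\nabla k|^2+4\nu\int|\nabla\varphi|^2|e|^2,\\
2\ip W{\rho e}&\le\frac18\int\rho|e|^2+8d^2\int\rho,\\
\int\xi\dv(\rho ge)&\le\frac\nu2\int\rho|\nabla k|^2+\frac18\int\rho|e|^2+Cd^2\int\big(\rho+\nu|\nabla\varphi|^2\big).
\end{align*}
Adding the four inequalities, we obtain
\begin{equation}\label{eq:static}
2\F(\rho e)+\frac34\int\rho|e|^2+\frac\nu2\int\rho|\nabla k|^2
\le\cH(\rho,u;V_k)+Cd^2\int\rho+C\nu\int|\nabla\varphi|^2(|e|^2+d^2).
\end{equation}

By \eqref{eq:flow}, $|\F(w)|\le CZ^{1/2}\norm w_{H^1}$ for all $w\in H^1$. If $\cP=H^1$, it follows that $\dot k\in L^2_{\rm loc}((H^1)^*)$, and the standard chain rule gives $\frac{\de}{\de s}\int\rho|e|^2=2\F(\rho e)$. In finite dimension, this derivative is $2\F(\Pi(\rho e))$. Since $e\in\cP$, \eqref{eq:resolution} bounds its difference from $2\F(\rho e)$ by
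\[
CZ^{1/2}h\norm\rho_{C^2}\norm e_{H^1}\le C\frac h{\sqrt\nu}\norm\varphi_{C^2}^2(Z+|u|^2).
\]
Hence \eqref{eq:static} implies \eqref{eq:diss}. For $\varphi=1$ and $u=0$ there is no projection error, and $\cH(1,0;V_k)\le C$. In that case \eqref{eq:static} implies \eqref{eq:energy}.
\end{proof}

The next lemma chooses weights and constants for which the terms $\cH$ add up to minus the optimality gap. The choice does not depend on the policy.

\begin{lemma}\label{lm:bundle}
For each $\eps\in(0,\frac12]$ there are a constant $A_\eps\ge T_\eps$ and finitely many durations $t_i\le T_\eps$, controls $u_i$ on $[0,t_i]$, and densities $\rho_{i,t}=\varphi_{i,t}^2$, $0\le t\le t_i$, such that
\begin{gather}
\sum_i\int_0^{t_i}\!\!\int\rho_{i,t}\,(1+|u_i(t)|^2)\,\de x\,\de t\le CT_\eps,\qquad
\sum_i\int_0^{t_i}\norm{\varphi_{i,t}}_{C^2}^2(1+|u_i(t)|^2)\,\de t\le A_\eps,\label{eq:mass}\\
\sum_i\int_0^{t_i}\cH(\rho_{i,t},u_i(t);v)\,\de t\le C\eps-\int(v-v^*)\qquad\text{for all bounded measurable }v\le\psi.\label{eq:bundle}
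\end{gather}
If $\psi$ is Lipschitz and $\psi\le aq$ on $\Omega$, then $A_\eps\le C\eps^{-p}$ for some constant $p$.
\end{lemma}

\begin{proof}
Write $T=T_\eps$. Call an open-loop control \emph{moderate} if its duration is at most $T$ and $\int|u|^2\le M+1$. Then $\int(1+|u|)\le CT$. By Gronwall's inequality, the flow of $f+gu(t)$ and its inverse have derivatives up to order three bounded by $e^{CT}$. Since $\psi$ is uniformly continuous, there is $r\in(0,1]$ such that moving the initial state by at most $r$ changes the stopped cost of any moderate control by at most $\eps$. For Lipschitz $\psi$ one can take $r=\eps e^{-CT}$.

By Lemma~\ref{lm:paths}, every $x\in\D$ has a moderate control with stopped cost at most $v^*(x)+2\eps$. Consequently $|v^*(x)-v^*(y)|\le3\eps$ when $|x-y|\le r$. Take an $r$-partition $\{\varphi_i\}$, and let $u_i$, of duration $t_i$, be such a control for one point of $\D_i$. Its stopped cost $S_i(y)$ from any $y\in\D_i$ satisfies $S_i(y)\le v^*(y)+6\eps$.

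Let $\Phi_{i,t}$ be the flow of $f+gu_i(t)$, and define
\[
\varphi_{i,t}=(\varphi_i\circ\Phi_{i,t}^{-1})\,\big(\det D\Phi_{i,t}^{-1}\big)^{1/2}.
\]
Then $\rho_{i,t}$ is the density $\varphi_i^2$ transported by the flow. Its mass is constant and $\norm{\varphi_{i,t}}_{C^2}\le e^{CT}r^{-2}$. This proves \eqref{eq:mass} with $A_\eps=e^{CT}r^{-n-4}$. The polynomial bound follows from Lemma~\ref{lm:paths}(ii).

Finally, $\partial_t\rho_{i,t}=-\dv(\rho_{i,t}(f+gu_i))$. Using $\ell_\Omega\le\ell$ and $v\le\psi$, we get
\[
\int_0^{t_i}\cH(\rho_{i,t},u_i;v)\,\de t
=\int_0^{t_i}\!\!\int\rho_{i,t}\,\ell_\Omega(x,u_i)\,\de x\,\de t+\int v\,(\rho_{i,t_i}-\varphi_i^2)
\le\int\varphi_i^2\,(S_i-v).
\]
Summing over $i$ proves \eqref{eq:bundle}.
\end{proof}

We are now ready to state the general result.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:main}, for every $\eps\in(0,\frac12]$, every solution of \eqref{eq:flow} satisfies, for all $s\ge0$,
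\begin{equation}\label{eq:main}
\int_s^{s+1}\J(k(s'))\,\de s'\le C\Big[\eps+A_\eps\bar\delta(s)+\big(T_\eps+A_\eps\delta(0)\big)\Big(e^{-s/2}\big(1+\norm{k_0}_\infty^2\big)+d^2\Big)\Big].
\end{equation}
In particular:
\begin{enumerate}
\item If $\nu$ is constant and $\delta\le\eps/A_\eps$, the left side is at most
\[
C\big[\eps+T_\eps e^{-s/2}(1+\norm{k_0}_\infty^2)+T_\eps d^2\big].
\]
\item If $h=0$, $d=0$ and $\nu(s)\to0$, the left side tends to zero for every $k_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define the quadratic function
\[
E(k)=\sum_i\int_0^{t_i}\!\!\int\rho_{i,t}\,|k-u_i(t)|^2\,\de x\,\de t .
\]
Apply \eqref{eq:diss} to $(\varphi_{i,t},u_i(t))$, integrate in $t$, and sum over $i$. By Lemma~\ref{lm:bundle} with $v=V_k$, there is a constant $C_0\ge1$ such that
\[
\dot E+\tfrac12E+\J(k)\le C\eps+CT_\eps d^2+C_0A_\eps\delta Z .
\]
Let $\V=E+4C_0A_\eps\delta\norm k^2$. Since $\delta$ is nonincreasing, \eqref{eq:energy} cancels the term containing $Z$ and gives
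\begin{equation}\label{eq:lyap}
\dot\V+\tfrac12\V+\J(k)\le C\big[\eps+A_\eps\delta+(T_\eps+A_\eps\delta)d^2\big].
\end{equation}
By \eqref{eq:mass}, the initial value of $\V$ is at most $C(T_\eps+A_\eps\delta(0))(1+\norm{k_0}_\infty^2)$. As $\J\ge0$, integrating \eqref{eq:lyap} over $[0,s]$ bounds $\V(s)$ by the right side of \eqref{eq:main}. As $\V\ge0$, integrating it over $[s,s+1]$ then proves \eqref{eq:main}. Statement 1 is a special case. For statement 2, let $s\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{remark}
The system of Proposition~\ref{prop:trap} satisfies Assumption~\ref{as:main} for every $M$. By statement 1, the time that \eqref{eq:flow} needs to reach a given accuracy stays bounded as $\nu\to0$. The iteration without the penalty never leaves the trap, however small its steps are.
\end{remark}

\section{Application to Systems with a Stabilizable Linearization}

\subsection{Preliminaries}

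In this section we add the usual LQR hypotheses at the origin.

\begin{assumption}\label{as:lin}
We have $f(0)=0$, $q(0)=0$ and $\nabla^2q(0)\succ0$, and the pair $(Df(0),g(0))$ is stabilizable. The terminal cost is $\psi=\min\{M,a_0|x|^2\}$, where $a_0$ is large enough that $\psi\ge v^*$.
\end{assumption}

Under these conditions on $f,g,q$, the Hamilton--Jacobi--Bellman equation has a $C^2$ solution $V_0=O(|x|^2)$ near the origin, which is the cost of the locally stabilizing feedback $-\frac12g^T\nabla V_0$ \cite{Lukes}. Leaving a fixed neighborhood from a point near the origin has a cost bounded away from zero. The verification argument therefore gives $V^*=V_0$ near the origin, and a suitable $a_0$ exists. Moreover, $\psi$ is Lipschitz and $\psi\le aq$ on $\D$ for some $a$. Hence $T_\eps=O(\log(1/\eps))$ and $A_\eps\le C\eps^{-p}$.

\begin{lemma}\label{lm:semi}
Under Assumption~\ref{as:lin}, $v^*$ is Lipschitz and $v^*-C|x|^2$ is concave. The feedback $k^*=-\frac12g^T\nabla v^*$ is bounded and of bounded variation. For almost every $x$ and all $u$,
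\begin{equation}\label{eq:hjb}
\ell_\Omega(x,u)+\nabla v^*\cdot(f+gu)=|u-k^*(x)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one near the origin and supported where $v^*=V_0$. Then $\chi V_0+(1-\chi)M$ is a $C^2$ terminal cost that equals $v^*$ near the origin. Apply Lemma~\ref{lm:paths}(i) with this terminal cost. A path with $S<M$ either ends or enters $\{\chi=1\}$ within a fixed time, and stopping it on entry does not increase $S$. Thus $v^*$ is the infimum of the stopped costs of controls of bounded duration with $\int|u|^2\le M$. These are uniformly bounded in $C^2$ as functions of the initial state, which proves the regularity claims.

At points of $\Omega$ where $v^*$ is differentiable, dynamic programming gives $q+\nabla v^*\cdot f=|k^*|^2$. Outside $\Omega$ we have $\nabla v^*=0$ almost everywhere. In both cases \eqref{eq:hjb} follows.
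\end{proof}

The map $k^*$ is the optimal feedback on $\Omega$, extended by zero. It need not be continuous.

\subsection{Input-to-State Stability}

\begin{theorem}\label{thm:iss}
Under Assumptions~\ref{as:main} and \ref{as:lin}, system \eqref{eq:flow} is ISS about $k^*$ in $L^2$, with inputs $d$ and $\delta$. More precisely, there is a $\mathcal K_\infty$-function $\alpha(r)=C(r^b+r)$, $0<b\le1$, independent of $\cP$ and $\nu$, such that every solution satisfies
\begin{equation}\label{eq:iss}
\norm{k(s)-k^*}^2+\int_s^{s+1}\J(k(s'))\,\de s'\le\alpha\big(e^{-s/2}\norm{k_0-k^*}^2\big)+\alpha(d^2)+\alpha\big(\bar\delta(s)\big),\qquad\forall s\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\eps\in(0,\frac12]$, and let $E$ and $\V$ be as in the proof of Theorem~\ref{thm:main}. By \eqref{eq:hjb},
\begin{equation}\label{eq:Hstar}
\cH(\rho,u;v^*)=\int\rho\,|u-k^*|^2 .
\end{equation}
So \eqref{eq:bundle} with $v=v^*$ says that $E(k^*)\le C\eps$. Together with \eqref{eq:mass}, this gives
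\begin{equation}\label{eq:Vupper}
\V\le C\big[\eps+A_\eps(\norm{k-k^*}^2+\delta)\big].
\end{equation}

We next add a term that dominates $\norm{k-k^*}^2$. Take an $r$-partition $\{\varphi_i\}$ with $r=\sqrt\eps$, let $\bar u_i$ be the mean of $k^*$ over $\D_i$, and put $E_1(k)=\sum_i\int\varphi_i^2|k-\bar u_i|^2$. Since $k^*$ is bounded and of bounded variation, Poincar\'e's inequality gives $E_1(k^*)\le Cr$. Therefore
\begin{equation}\label{eq:E1}
E_1(k)\le2\norm{k-k^*}^2+Cr,\qquad \norm{k-k^*}^2\le2E_1(k)+Cr .
\end{equation}
By \eqref{eq:Hstar}, the inequality $V_k\ge v^*$, and bounded overlap,
\[
\sum_i\cH(\varphi_i^2,\bar u_i;V_k)\le E_1(k^*)+\sum_i\int(V_k-v^*)\big|\dv\big(\varphi_i^2(f+g\bar u_i)\big)\big|\le Cr+\frac{C_1}r\J(k).
\]
Summing \eqref{eq:diss} over the partition thus yields
\[
\dot E_1+\tfrac12E_1\le Cr+\frac{C_1}r\J(k)+Cd^2+C_2r^{-n-4}\delta Z .
\]

Define $\V_1=E_1+4C_2r^{-n-4}\delta\norm k^2+(1+C_1/r)\V$. By \eqref{eq:energy}, \eqref{eq:lyap}, \eqref{eq:Vupper} and \eqref{eq:E1}, there is a constant $p_1>0$ such that
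\begin{gather*}
\dot\V_1+\tfrac12\V_1+\J(k)\le C\big[\sqrt\eps+\eps^{-p_1}(d^2+\delta)\big],\\
\tfrac12\norm{k-k^*}^2-C\sqrt\eps\le\V_1\le C\big[\sqrt\eps+\eps^{-p_1}(\norm{k-k^*}^2+\delta)\big].
\end{gather*}
Integrating over $[0,s]$ and $[s,s+1]$ bounds the left side of \eqref{eq:iss} by $C(\sqrt\eps+\eps^{-p_1}\Theta)$, where
\[
\Theta=e^{-s/2}\norm{k_0-k^*}^2+d^2+\bar\delta(s).
\]
The solution does not depend on $\eps$, so we may choose $\eps=\min\{\frac12,\Theta^{2b}\}$ with $b=1/(2p_1+1)$. This gives the bound $\alpha(\Theta)$, and $\alpha$ is subadditive.
\end{proof}

Estimate \eqref{eq:iss} controls the policy at every time, and its cost on average over unit intervals. Smoothing the policy gives a cost bound at every time as well. Let $\eta_\sigma$ be a standard mollifier of radius $\sigma$, and extend policies by zero outside $\D$. Smooth approximations of nonsmooth optimal feedbacks are also studied in \cite{KV}.

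\begin{lemma}\label{lm:last}
Under Assumption~\ref{as:lin} there is $b_1>0$ such that $\J(\eta_\sigma*k)\le C\sigma^{b_1}$ whenever $0<\sigma\le1$ and $\norm{k-k^*}\le\sigma^{1+n/2}$.
\end{lemma}

\begin{proof}
Put $\kappa=\eta_\sigma*k$. The hypothesis gives $\norm{\kappa-\eta_\sigma*k^*}_{C^1}\le C$. With Lemma~\ref{lm:semi}, it also gives $\norm{\kappa-k^*}^2\le C\sigma$. In the convolution defining $\nabla(\eta_\sigma*k^*)(x)$, replacing $g(y)$ by $g(x)$ causes a bounded error. Since $v^*-C|x|^2$ is concave,
\[
\dv(f+g\kappa)\ge-\tfrac12\operatorname{Tr}\big(gg^T\nabla^2(\eta_\sigma*v^*)\big)-C\ge-C .
\]
The closed-loop flow of $\kappa$ therefore has Jacobian determinant at least $e^{-Ct}$. For $T\ge0$, let $L(x)=\int_0^{T+1}|\kappa-k^*|^2\,\de t$ along the trajectory from $x$. Then $\int L\le Ce^{CT}\sigma$.

For almost every $x$, \eqref{eq:hjb} shows that $Y(t)=v^*(x(t))$ satisfies $\dot Y=|\kappa-k^*|^2-\ell_\Omega$ almost everywhere. If $v^*(x)+L\ge M$, then $V_\kappa(x)\le v^*(x)+L$. Otherwise the trajectory stays in $\Omega$ until time $T+1$, with running cost at most $v^*(x)+L$. Since $v^*\le aq$, we get $Y(T)\le Me^{-T/a}+L$, and then $\int_T^{T+1}q\le Me^{-T/a}+2L$. At some time in $[T,T+1]$, therefore, $\psi\le a(Me^{-T/a}+2L)$.

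In both cases $V_\kappa-v^*\le C(L+e^{-T/a})$. Hence $\J(\kappa)\le C(e^{CT}\sigma+e^{-T/a})$. Take $T$ to be a small multiple of $\log(1/\sigma)$.
\end{proof}

\begin{corollary}\label{cor:exp}
Let Assumptions~\ref{as:main} and \ref{as:lin} hold, and let $h=0$, $d=0$ and $\nu(s)=e^{-s}$. There are $c_1,c_2>0$ such that, for every Lipschitz $k_0$ and with $\sigma(s)=e^{-c_1s}$,
\[
\norm{k(s)-k^*}+\int_s^{s+1}\J(k(s'))\,\de s'+\J\big(\eta_{\sigma(s)}*k(s)\big)=O(e^{-c_2s}).
\]
\end{corollary}

\begin{proof}
Here $\bar\delta(s)\le2e^{-s/2}$, so Theorem~\ref{thm:iss} bounds the first two terms by $O(e^{-bs/4})$. If $c_1(1+n/2)<b/4$, then Lemma~\ref{lm:last} applies for all large $s$.
\end{proof}

\subsection{A Sampled Algorithm}

Let $\cP$ be the space of Lemma~\ref{lm:spline}, let $w_1,\dots,w_N$ be an orthonormal basis of it, and write $k_j=\sum_l\theta_j^lw_l$. At step $j$, draw $x_j$ uniformly from $\D$, independently of the past. Run the closed loop from $x_j$ and record a number $\widehat V_j$ with $|\widehat V_j-V_{k_j}(x_j)|\le\zeta$. By Lemma~\ref{lm:paths}(ii), a run of duration $T_\zeta$ suffices. Then set
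\begin{equation}\label{eq:sgd}
\theta_{j+1}^l=\theta_j^l-\tau\Big[\theta_j^l+\nu\ip{\nabla k_j}{\nabla w_l}-\frac{\operatorname{vol}\D}2\,\widehat V_j\,\dv(gw_l)(x_j)\Big].
\end{equation}
This update requires $g$. It requires no model of $f$ and no exploration noise in the control.

\begin{theorem}\label{thm:sgd}
Under Assumption~\ref{as:main}, for every $\eps\in(0,\frac12]$ there are $\nu,h,\zeta,\tau>0$ such that, for every $k_0\in\cP$,
\[
\frac1K\sum_{j=0}^{K-1}\mathbb E\,\J(k_j)\le C\eps\qquad\text{whenever}\qquad K\ge\frac{T_\eps(1+\norm{k_0}_\infty^2)}{\tau\eps}.
\]
Under Assumption~\ref{as:lin}, the numbers $N$, $1/\zeta$ and $1/\tau$ are bounded by a polynomial in $1/\eps$, and each run has duration $O(\log(1/\eps))$. The degree of the polynomial depends on the system and on $n$.
\end{theorem}

\begin{proof}
Take $\nu=\eps/(2A_\eps)$ and $\zeta^2=\eps\nu/T_\eps$. Choose the mesh so that $h\le\nu^{3/2}\le Ch$. Then $\delta\le\eps/A_\eps$.

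Write $k_{j+1}=k_j+\tau X_j$. Given the past, the mean of $X_j$ is the velocity \eqref{eq:flow} at $k_j$, with $W=0$ and some $\xi$ satisfying $|\xi|\le\zeta$. Thus $d^2\le\eps/T_\eps$. In finite dimension, the proof of \eqref{eq:lyap} is a pointwise estimate of the derivative of $\V$ along this velocity.

Inverse estimates on the grid give $\norm{X_j}^2\le\Lambda(1+\norm{k_j}^2)$ with $\Lambda=Ch^{-2n-4}$. The function $\V$ is quadratic, and by \eqref{eq:mass} its quadratic part is at most $CA_\eps\norm\cdot^2$. Hence, for a constant $C_3$,
\[
\mathbb E[\V(k_{j+1})\mid\text{past}]\le\V(k_j)-\tau\big(\tfrac12\V(k_j)+\J(k_j)\big)+C\tau\eps+C_3\tau^2A_\eps\Lambda(1+\norm{k_j}^2).
\]
Choose $\tau=\delta/(C_3\Lambda)$. Since $\V\ge4A_\eps\delta\norm k^2$, the last term is at most $\tau(\eps+\frac14\V(k_j))$. Take expectations, sum over $j<K$, and use $\V(k_0)\le CT_\eps(1+\norm{k_0}_\infty^2)$. This proves the first claim. The second follows from $A_\eps\le C\eps^{-p}$ and $T_\eps=O(\log(1/\eps))$.
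\end{proof}

\section{Conclusions}

We have shown that a policy gradient flow with a truncated cost and a small smoothness penalty solves nonlinear optimal control problems globally and robustly, including problems on which classical policy iteration is trapped. When the linearization is stabilizable and the state cost is nondegenerate, the flow is ISS about the optimal feedback for all bounded disturbances, and it converges exponentially when the penalty decays exponentially.

The results have three limitations. The cost is controlled in the mean over initial states, and not at every state. Intermediate policies are not guaranteed to be stabilizing. The policy space must resolve the state space, so the dimension of the grid space used here grows exponentially with $n$. Whether structural assumptions on the plant can remove these limitations remains open.

\end{document}
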